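# Degrees of Freedom of Entanglement-Assisted Wireless Networks with Partial CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether quantum entanglement, shared before communication begins, can increase the degrees of freedom (DoF) of a classical Gaussian network. The larger class of non-signaling correlations is known to multiply the DoF of certain $K$-user broadcast networks by $K$. We show that entanglement gives no DoF gain in these networks, nor in the MISO broadcast channel with partial channel state information at the transmitter (CSIT). The converse is an aligned image sets bound that holds in the presence of a quantum memory of any size. We then show that entanglement can increase the DoF when the CSIT is distributed. We give a $K$-user interference network in which entangled radio heads achieve at least $K/2$ DoF, while every classical scheme achieves at most $2\lceil\sqrt K\rceil$.

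## I. Introduction

A network can prepare for a communication session by distributing resources to its nodes in advance. Cached content is one such resource, and quantum entanglement is another. Unlike a cache, an entangled state carries no information about the messages, and it does not increase the capacity of a classical point-to-point channel [2]. It does let separate nodes coordinate in ways that common randomness cannot reproduce, so it may help to manage interference.

### A. Entanglement-Assisted Networks

Capacity gains from entanglement were found for interference channels by Quek and Shor [3], and for multiple access channels by Leditzky et al. [4]; see also [5]. These channels are built from nonlocal games. More recently, Yao and Jafar found gains for point-to-point channels with causal CSIT [6], and unbounded gains for multiple access channels with causal CSIT [7]. They list non-causal CSIT and other state-dependent networks as open directions. To our knowledge, none of these works gives a DoF gain in a linear Gaussian network.

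### B. Non-Signaling Assistance and the DoF

Non-signaling (NS) correlations include all quantum correlations, as well as others that quantum physics does not permit. Fawzi and Fermé [8] asked whether they give significant gains in natural channels. Yao and Jafar [9] answered this for wireless networks. In a broadcast network with tree connectivity and no CSIT, the classical sum DoF is the number of leaves, whereas the NS-assisted sum DoF is the number of transmit antennas. They also found unbounded gains in the fading dirty paper channel, and later determined the NS-assisted capacity region of every discrete memoryless broadcast channel [10].

These results leave the quantum question open. For a path with $K$ antennas, they only place the entanglement-assisted sum DoF between $1$ and $K$. The classical converse does not close this gap, because the aligned image sets argument of Davoodi and Jafar [11] conditions on the value of any side information, and a quantum memory has no such value.

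### C. Main Contributions and Organization

Our centralized outer bound resembles the converse of Piovano, Joudeh and Clerckx [1] for the cache-aided MISO broadcast channel (BC). That converse moves the pre-shared resource to a side link, and bounds the remaining differences of entropies by aligned image sets. We make two contributions.

1. For a centralized transmitter, we bound the differences of entropies when the side link delivers a quantum system of arbitrary dimension. Entanglement then gives no DoF gain in tree networks, in the fading dirty paper channel, or in the MISO BC with partial CSIT.
2. For distributed transmitters, we use a side link of zero DoF to prove a subadditivity property of received entropies. This limits all classical schemes in a network where entanglement increases the DoF by an unbounded factor.

Section II describes the setting and Section III states the results. Section IV derives the entanglement-assisted outer bound. Sections V and VI treat centralized and distributed CSIT respectively, and Section VII concludes.

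## II. Problem Setting

There are $K$ single-antenna receivers. Receiver $k$ wants a message $W_k$ of rate $R_k$, and the messages are independent and uniform. The block length is $n$, and a symbol without a time index denotes the whole sequence. The noises $Z_k(t)$ are i.i.d. $\mathcal{CN}(0,1)$, and each transmit antenna has average power at most $1$.

Logarithms are in base 2, and the nominal SNR satisfies $P\ge16$. Constants in $O(\cdot)$ depend only on the fixed network parameters. They never depend on $n$, $P$, the code, or the amount of entanglement.

### A. Physical Channels

*1) Centralized CSIT.* One transmitter with $M$ antennas knows all the messages. Receiver $k$ hears a nonempty set $\mathcal A_k$ of antennas:

$$Y_k(t)=\sum_{j\in\mathcal A_k}\sqrt{P^{\alpha_{kj}}}\,G_{kj}(t)X_j(t)+Z_k(t),\qquad \alpha_{kj}\ge0. \tag{1}$$

Write $G_k(t)=(G_{kj}(t))_{j\in\mathcal A_k}$, and assume $\mathbb E\|G_k(t)\|^2=O(1)$. The transmitter knows a sequence of estimates $\hat G$ non-causally. Coefficients and estimates are jointly i.i.d. over time.

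We make the bounded density assumption of [11], [12]. Given $\hat G(t)$ and the other entries of $G_k(t)$, each $G_{kj}(t)$ has a density bounded by $fP^{\beta_k}$. Here $f\ge1$ is a constant and $\beta_k\ge0$ is the CSIT quality. An estimation error of variance $P^{-\beta_k}$ is the standard example.

*2) Distributed CSIT.* Transmitter $j\in\{1,\dots,K\}$ consists of two single-antenna radio heads, with inputs $X_j$ and $X_j'$. Both heads know $W_j$, but they cannot communicate. Each head has its own phase, and we write

$$T_j(t)=e^{\mathrm i\theta_j(t)}X_j(t),\qquad T_j'(t)=e^{\mathrm i\theta_j'(t)}X_j'(t),\qquad D_j=T_j+T_j'.$$

The received signals are

$$Y_k(t)=\sqrt P\Big(G_{kk}(t)T_k(t)+G_{kk}'(t)T_k'(t)+\sum_{j\ne k}G_{kj}(t)D_j(t)\Big)+Z_k(t). \tag{2}$$

The fading coefficients are i.i.d. $\mathcal{CN}(0,1)$ and unknown to the heads. Thus the two heads fade independently towards their own receiver, while their channels to any other receiver differ only by a phase.

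For a fixed integer $m\ge2$, the phase $\theta_j(t)$ is uniform on the circle and

$$\theta_j'(t)=\theta_j(t)+\epsilon_j(t)\frac{\pi}{2m},$$

where $\epsilon_j(t)$ is a uniform sign. All the $\theta_j(t)$ and $\epsilon_j(t)$ are independent. *Each head knows only its own phase sequence, non-causally and modulo $\pi$.* In other words, it knows its local phase up to a sign. This is a form of distributed CSIT in the sense of [14].

### B. Performance Measures

Each receiver knows its own channel and all the CSIT. A *classical* code may use unlimited common randomness among all nodes.

In an *entanglement-assisted* code, the nodes also share a quantum state of any finite dimension, independent of the messages and channels. Each transmitter or head obtains its codeword by measuring its share, and each receiver obtains its decision in the same way. A node may choose its measurement as any function of what it knows. The channel inputs and outputs remain classical.

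Rates are achievable if the average error probability vanishes as $n\to\infty$. The generalized DoF (GDoF) region is the closure of the set of tuples $d$ for which some achievable rates satisfy $\liminf_{P\to\infty}R_k(P)/\log P\ge d_k$. We say DoF when all link strengths equal $1$. The classical and entanglement-assisted sum DoF are denoted by $\mathsf{DoF}_{\mathrm C}$ and $\mathsf{DoF}_{\mathrm Q}$.

## III. Main Results and Insights

### A. Centralized CSIT

In a *tree network* [9], the antennas are the vertices of a rooted forest. Each receiver is attached to one antenna, and hears exactly that antenna and its ancestors. Every antenna has at least one attached receiver. All $\alpha_{kj}=1$ and all $\beta_k=0$.

**Theorem 1.** *Entanglement shared among all nodes gives no gain in any of the following.*

*(a) The DoF region of a tree network. It consists of the $d\ge0$ for which, on every root-to-leaf path, the $d_k$ of the attached receivers sum to at most $1$.*

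*(b) The DoF region of the $K$-antenna MISO BC of [13] with CSIT qualities $\beta_k\in[0,1]$. It consists of the $d\ge0$ such that, for every nonempty set $\mathcal S$ of users,*

$$\sum_{k\in\mathcal S}d_k\le1+\sum_{k\in\mathcal S}\beta_k-\max_{k\in\mathcal S}\beta_k .$$

*(c) The sum GDoF of the symmetric $K$-antenna MISO BC of [1] without caches. With direct strength $1$, cross strength $\alpha\le1$ and CSIT quality $\beta\le\alpha$, it equals $(\alpha-\beta)+K\big(1-(\alpha-\beta)\big)$.*

*(d) The DoF of the fading dirty paper channel $Y=\sqrt P(X_1+GX_2)+Z$. Here $G$ and the interference $X_2$ are i.i.d. $\mathcal{CN}(0,1)$, only the receiver knows $G$, and the transmitter knows $X_2$ non-causally. The entanglement-assisted capacity is at most $\log\log P+O(1)$.*

The proof is in Section V. By part (a), a path network has $\mathsf{DoF}_{\mathrm Q}=1$, although its NS-assisted sum DoF is $K$. The tree-network gains of [9] therefore require correlations that quantum physics does not provide.

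### B. Distributed CSIT

**Theorem 2.** *For the network (2) with $K\ge2$ and $m\ge2$,*

$$\mathsf{DoF}_{\mathrm Q}\ge K\cos^{2(K-1)}\!\Big(\frac{\pi}{4m}\Big), \tag{3}$$

*whereas*

$$\frac1e\min\{K,2m\}\le\mathsf{DoF}_{\mathrm C}\le\frac{2mK}{2m+K-1}. \tag{4}$$

**Corollary 1.** *For $K=m=2$, we have $\mathsf{DoF}_{\mathrm C}\le 8/5<1+1/\sqrt2\le\mathsf{DoF}_{\mathrm Q}$. For $m=\lceil\sqrt K\rceil$, we have $\mathsf{DoF}_{\mathrm Q}\ge K/2$ and $\mathsf{DoF}_{\mathrm C}\le2\lceil\sqrt K\rceil$.*

Both results are proved in Section VI.

*1) The source of the gain.* Two heads cancel their interference if they resolve their sign ambiguities consistently. A classical rule must cut the circle of phases somewhere, and it fails with probability $1/(2m)$ when the cut falls between the two phases. An entangled pair of qubits lowers this probability to $\sin^2(\pi/4m)$, which is of order $1/m^2$. This is the chained Bell experiment of Pearle [15] and of Braunstein and Caves [16]. The new part is the converse in (4), which covers all classical codes, including nonlinear block codes.

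*2) The resources needed.* The scheme uses one entangled pair per user and channel use. It needs only the current phases and has classical receivers. The converse allows non-causal CSIT. Hence the unbounded gain holds for both causal and non-causal CSIT, in a network other than a multiple access channel.

## IV. Outer Bound

For the network (1), let $\bar\alpha_k=\max_{j\in\mathcal A_k}\alpha_{kj}$. When $\mathcal A_k\subseteq\mathcal A_l$, define

$$\delta(k,l)=\max_{j\in\mathcal A_k}(\alpha_{kj}-\alpha_{lj}+\beta_l)^+ .$$

**Theorem 3.** *Let $k_1,\dots,k_r$ be distinct receivers with $\mathcal A_{k_1}\supseteq\dots\supseteq\mathcal A_{k_r}$. All rates achievable with entanglement satisfy*

$$\sum_{i=1}^rR_{k_i}\le\Big(\bar\alpha_{k_1}+\sum_{i=2}^r\delta(k_i,k_{i-1})\Big)\log P+(r-1)\log\log P+O(1).$$

The proof has two steps. We first give every receiver the quantum shares of all receivers. We then compare the entropies of two received signals, each taken jointly with this memory.

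### A. Entropies with a Quantum Memory

Let $B$ be the joint quantum system of the receivers, and let $\rho$ be its initial state. Restricting to its support, we may assume $\rho>0$. We absorb the common randomness into $\hat G$.

Let $\tau$ be the state of $B$ conditioned on the messages, on $\hat G$, and on the transmitter's outcome $X$. A measurement by the transmitter does not change the average state of $B$, so

$$\mathbb E[\tau\mid W_1,\dots,W_K,\hat G]=\rho. \tag{5}$$

Consider any random pair $(X,\tau)$ with $\mathbb E\tau=\rho$. Let $(X',\tau')$ be an independent copy, and let $\mathbb E'$ average over this copy only. Send $X$ through a channel with an independent state $G$ and output density $p(y|X,G)$. The joint entropy of the output and the memory is

$$h(YB|G)=-\mathbb E\,\mathrm{Tr}\big[\tau\log\omega_G(Y)\big],\qquad \omega_g(y)=\mathbb E'\big[p(y|X',g)\,\tau'\big].$$

Further conditioning is defined by using the conditional laws and then averaging. Define also the *collision kernel*

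$$\kappa(x,x')=\mathbb E\big[p(Y|x',G)\mid X=x\big].$$

**Lemma 1.** *For every $\psi(y|x,g)>0$ with $\int\psi(y|x,g)\,dy\le1$,*

$$-\mathbb E\,\mathrm{Tr}\Big[\tau\log\mathbb E'\big[\kappa(X,X')\tau'\big]\Big]\le h(YB|G)\le-\mathbb E\,\mathrm{Tr}\Big[\tau\log\mathbb E'\big[\psi(Y|X',G)\tau'\big]\Big].$$

For a set $U$ of messages, write $h_k(U)=h(Y_kB\mid G_k,\hat G,U)$. Let $H(\rho)$ denote the von Neumann entropy.

**Lemma 2.** *For every $U$ and $k$,*

$$H(\rho)\le h_k(U)\le H(\rho)+n\big(\bar\alpha_k\log P+O(1)\big). \tag{6}$$

*If $\mathcal A_k\subseteq\mathcal A_l$, then*

$$h_k(U)-h_l(U)\le n\big(\delta(k,l)\log P+\log\log P+O(1)\big). \tag{7}$$

*For (7), the density bound is needed only for the coefficients $G_{lj}$ with $j\in\mathcal A_k$.*

Both lemmas are proved in Appendix A.

### B. Proof of Theorem 3

Let $U_i=(W_{k_1},\dots,W_{k_i})$, with $U_0$ empty. Fano's inequality and quantum data processing [20] give

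$$nR_{k_i}\le I(W_{k_i};Y_{k_i}B\mid G_{k_i},\hat G,U_{i-1})+o(n)=h_{k_i}(U_{i-1})-h_{k_i}(U_i)+o(n).$$

Summing and regrouping, we obtain

$$n\sum_{i=1}^rR_{k_i}\le h_{k_1}(U_0)-h_{k_r}(U_r)+\sum_{i=2}^r\big[h_{k_i}(U_{i-1})-h_{k_{i-1}}(U_{i-1})\big]+o(n).$$

Apply (6) to the first two terms, where $H(\rho)$ cancels, and apply (7) to each bracket. Dividing by $n$ and letting $n\to\infty$ proves the theorem. ∎

### C. Insights and Relation to Prior Works

The chain above is the one used in [1], and for classical side information the GDoF form of (7) is due to Davoodi and Jafar [11], [12]. In [1], each difference of entropies is charged the capacity of the side link. That charge would be useless here, since the dimension of $B$ is unrestricted. Lemma 2 keeps the memory inside both entropies at no cost.

The quantity $\mathbb E'[\kappa(X,X')\tau']$ is a matrix-valued analogue of the probability of an aligned image set. The use of collision probabilities against quantum side information goes back to privacy amplification [17].

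## V. Centralized CSIT

### A. Achievability

For part (a), give receiver $k$ a time interval of length $d_k$, during which its attached antenna serves it. At each antenna, place these intervals consecutively, starting when those of its ancestors have ended. The path constraints ensure that all intervals fit in unit time, and no receiver sees interference during its own interval.

The region in part (b) is achieved classically by rate-splitting [13]. For part (c), [1, Lemma 2] gives a classical scheme with a common stream of GDoF $\alpha-\beta$ and $K$ private streams of GDoF $1-(\alpha-\beta)$ each.

### B. Converse

For part (a), order the receivers on a path from the leaf to the root. Their antenna sets are nested and every $\delta$ is zero, so Theorem 3 gives the claim.

For part (b), we have $\delta(k,l)=\beta_l$. Apply Theorem 3 to $\mathcal S$, with a user of largest $\beta_k$ placed last.

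For part (c), we have $\delta(k,l)=1-\alpha+\beta$ for all $k\ne l$. Theorem 3 bounds the sum GDoF by $1+(K-1)(1-\alpha+\beta)$, which is the stated value.

For part (d), regard $(X_1,X_2)$ as the channel input, and add a virtual receiver $Y^\circ=\sqrt PX_2+Z^\circ$. As in (5), the average state of $B$ given $(W,X_2)$ is $\rho$. Hence

$$h(Y^\circ B|W)=H(\rho)+n\log\big(\pi e(1+P)\big).$$

The virtual receiver hears only $X_2$, whose coefficient in $Y$ has a bounded density. So (7) applies with $\delta=0$, and

$$h(YB|G,W)\ge H(\rho)+n\big(\log P-\log\log P-O(1)\big).$$

Combining this with $nR\le h(YB|G)-h(YB|G,W)+o(n)$ and (6) completes the proof of Theorem 1. ∎

The tree networks of [9] are defined over the reals and over finite fields. Remark 1 in Appendix A covers both models.

## VI. Distributed CSIT

### A. Achievability Scheme

Consider one transmitter and one channel use, and drop the indices. Both heads know the current symbol $u$ of an i.i.d. $\mathcal{CN}(0,1)$ codeword. They also know $\hat\theta$ and $\hat\theta'$ respectively, the representatives of their phases in $[0,\pi)$.

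The heads share a fresh state $(|00\rangle+|11\rangle)/\sqrt2$. Define the $\pm1$-valued observable $Q_\phi=\cos\phi\,\sigma_z+\sin\phi\,\sigma_x$, where $\sigma_z,\sigma_x$ are Pauli matrices. The heads measure $Q_{\hat\theta}$ and $Q_{\hat\theta'}$, obtain outcomes $a$ and $b$, and send

$$X=a\,e^{-\mathrm i\hat\theta}u,\qquad X'=-b\,e^{-\mathrm i\hat\theta'}u .$$

Then $T=\tilde au$ and $T'=-\tilde bu$, where $\tilde a=ae^{\mathrm i(\theta-\hat\theta)}$ and $\tilde b=be^{\mathrm i(\theta'-\hat\theta')}$ are signs.

Since $Q_{\phi+\pi}=-Q_\phi$, these signs are the outcomes of $Q_\theta$ and $Q_{\theta'}$. Their correlation in the shared state is $\cos(\theta-\theta')=\cos(\pi/2m)$. Therefore $D=(\tilde a-\tilde b)u$ vanishes with probability $\lambda=\cos^2(\pi/4m)$, independently across transmitters and time.

The induced interference channel with inputs $u_1,\dots,u_K$ is memoryless. Treating interference as noise achieves $R_k=I(u_k;Y_k|G)$. Let $\Xi$ collect the $2K$ signs, which are independent of the inputs and the fading. Given $\Xi$, the direct gain $G_{kk}\tilde a_k-G'_{kk}\tilde b_k$ is $\mathcal{CN}(0,2)$. With probability $\lambda^{K-1}$ there is no interference, so

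$$R_k\ge I(u_k;Y_k|G,\Xi)-2K\ge\lambda^{K-1}\,\mathbb E\log\big(1+2P|G_{kk}|^2\big)-2K .$$

This proves (3).

For the classical lower bound, set $a=b=1$. Now $\tilde a\ne\tilde b$ exactly when a multiple of $\pi$ lies between the two phases, which has probability $1/(2m)$. Activating $K'=\min\{K,2m\}$ users gives a sum DoF of at least $K'(1-1/2m)^{K'-1}\ge K'/e$.

### B. Converse

Let $V$ be a random complex array with $n$ columns $V(t)$ and a bounded number of rows, taking finitely many values. Define

$$F(V)=h(Y|G),\qquad Y(t)=\sqrt P\,G(t)V(t)+Z(t),$$

where the row vectors $G(t)$ have i.i.d. $\mathcal{CN}(0,1)$ entries. Several arguments of $F$ are stacked as rows. The key property of $F$ is the following, in which the rows $E_r$ may be arbitrarily dependent.

**Lemma 3.** *Let $N$ be independent of the rows $(E_0,\dots,E_{2m-1})$. Let $T$ and $T'$ each have the form $\frac12\sum_r\pm E_r$, with fixed signs. Then*

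$$F(T,T',N)-F(N)\le\sum_{r=0}^{2m-1}\big[F(E_r,N)-F(N)\big]+O\big(n\log\log P+\mathbb E\|(T,T',N)\|^2\big).$$

The proof is in Appendix B.

Fix a classical code. Let $\Theta$ consist of all the phases and the common randomness, into which we absorb any private randomness. Given $\Theta$, the signals of transmitter $j$ are functions of $W_j$, so they are independent across $j$.

Below, $F$ is computed given $\Theta$ and then averaged. The error term in Lemma 3 is linear in the power, so it averages to $O(n\log\log P)$. We write $\eta$ for any term of the form $O(n\log\log P)+o(n)$.

*1) Fano's inequality.* Let $N_k=(D_j)_{j\ne k}$. Given $(W_k,\Theta)$, receiver $k$ can subtract its own signal. Hence

$$nR_k\le F(T_k,T_k',N_k)-F(N_k)+\eta\le n\log P-F(N_k)+\eta. \tag{8}$$

*2) A cycle of channel states.* For $r=0,\dots,2m$, define the phase sequences

$$\phi_r(t)=\theta_k(t)+r\,\epsilon_k(t)\frac{\pi}{2m}.$$

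For even $r$, let $x_r$ be the codeword that the first head of transmitter $k$ would send on observing $\phi_r$ modulo $\pi$. For odd $r$, define $x_r$ in the same way using the second head. The message and the common randomness are the same for all $r$. Put

$$S_r(t)=e^{\mathrm i\phi_r(t)}x_r(t),\qquad E_r=S_r+S_{r+1}.$$

We have $S_0=T_k$ and $S_1=T_k'$. Also, $\phi_{2m}(t)=\phi_0(t)\pm\pi$, so the first head cannot distinguish $\phi_{2m}$ from $\phi_0$. Thus $x_{2m}=x_0$ and $S_{2m}=-S_0$. Telescoping gives

$$T_k=\frac12\sum_{r=0}^{2m-1}(-1)^rE_r,\qquad T_k'=E_0-T_k .$$

Both signals therefore have the form required by Lemma 3.

For even $r$, the pair $(\phi_r,\phi_{r+1})$ has the same law as $(\theta_k,\theta_k')$. For odd $r$, the pair $(\phi_{r+1},\phi_r)$ does. These pairs are independent of the other users' phases and of the common randomness. After averaging over $\Theta$, we thus have $F(E_r,N_k)=F(D_k,N_k)$ for every $r$. Lemma 3 and the first inequality in (8) yield

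$$nR_k\le2m\big[F(D_k,N_k)-F(N_k)\big]+\eta. \tag{9}$$

*3) A virtual multiple access receiver.* Let $Y_*=\sqrt P\sum_{j=1}^KG_jD_j+Z$, with fresh fading and noise. Then

$$I(D_j;Y_*|G,\Theta)=F(D_j,N_j)-F(N_j).$$

Since the $D_j$ are independent given $\Theta$,

$$\sum_{j\ne k}I(D_j;Y_*|G,\Theta)\le I(N_k;Y_*|D_k,G,\Theta)=F(N_k)-n\log(\pi e).$$

By (9), it follows that $\frac{n}{2m}\sum_{j\ne k}R_j\le F(N_k)+\eta$. Adding this to (8) and passing to the DoF limit gives

$$d_k+\frac1{2m}\sum_{j\ne k}d_j\le1\qquad\text{for every }k.$$

Summing over $k$ gives the upper bound in (4), and completes the proof of Theorem 2. ∎

### C. Gap Between Entangled and Classical Schemes

The first claim of Corollary 1 follows from $2\cos^2(\pi/8)=1+1/\sqrt2$.

For the second, let $c=\pi^2/16<\ln2$ and $m=\lceil\sqrt K\rceil$. Then $\cos^2(\pi/4m)\ge1-c/K$, and

$$(1-c/K)^{K-1}\ge e^{-c(K-1)/(K-c)}\ge e^{-c}>\tfrac12 .$$

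So (3) is at least $K/2$, while the upper bound in (4) is at most $2m$. ∎

Similarly, if $m/\sqrt K\to\infty$ and $m/K\to0$, entanglement achieves $(1-o(1))K$ DoF while classical codes achieve $o(K)$.

## VII. Conclusions

Entanglement can increase the DoF of a wireless network, and the gain can grow without bound with the number of users. It gives no gain in the tree networks or the fading dirty paper channel, where NS correlations help greatly, nor in the MISO BC with partial CSIT.

The network (2) was designed to exhibit the gain. It relies on correlated phases, and on the heads being unable to exchange CSIT in time. We have not determined its exact DoF, nor whether a gain of order $K$, rather than $\sqrt K$, is possible in some other $K$-user network. Theorem 3 applies to every connectivity pattern, but we do not claim that it is always tight. Whether some centralized network has a DoF gain from entanglement is therefore not decided here.

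## Appendix A: Proofs of Lemmas 1 and 2

We use two standard facts [21]. First, for a density matrix $\tau$, the map $A\mapsto\mathrm{Tr}[\tau\log A]$ is concave and monotone on positive definite matrices. Second, Klein's inequality states that

$$\mathrm{Tr}[A(\log A-\log C)]\ge(\mathrm{Tr}A-\mathrm{Tr}\,C)\log e.$$

### A. Proof of Lemma 1

We have $\mathbb E[\omega_G(Y)\mid X,\tau]=\mathbb E'[\kappa(X,X')\tau']$. Jensen's inequality for fixed $(X,\tau)$ therefore gives the lower bound.

For the upper bound, let $\nu_g(y)=\mathbb E'[\psi(y|X',g)\tau']$. The upper bound minus $h(YB|G)$ equals

$$\mathbb E\int\mathrm{Tr}\big[\omega_G(y)\big(\log\omega_G(y)-\log\nu_G(y)\big)\big]dy .$$

This is nonnegative by Klein's inequality, because $\int\mathrm{Tr}\,\omega_g=1\ge\int\mathrm{Tr}\,\nu_g$. ∎

### B. Proof of Lemma 2

Fix the values of $U$ and $\hat G$, and average over them at the end. Under this conditioning, $(X,\tau)$ is independent of the fading and noise, and $\mathbb E\tau=\rho$ by (5).

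Let $s_k(t;x)$ be the noiseless part of (1) for input $x$, and put $\Pi=2P^{\bar\alpha_k}$. By Cauchy–Schwarz,

$$1+|Y_k(t)|^2/\Pi\le(1+|Z_k(t)|^2)(1+\|G_k(t)\|^2)(1+\|X(t)\|^2).$$

Hence, after averaging,

$$\sum_t\mathbb E\log\big(1+|Y_k(t)|^2/\Pi\big)=O(n). \tag{10}$$

*1) The bounds in (6).* The Gaussian noise density is at most $1$, so $\kappa\le1$ and $\mathbb E'[\kappa\tau']\le\rho$. Lemma 1 then gives the lower bound. For the upper bound, apply Lemma 1 with the density

$$\psi(y)=\prod_t(\pi\Pi)^{-1}\big(1+|y(t)|^2/\Pi\big)^{-2},$$

and use (10).

*2) The collision kernel of receiver $l$.* Let $\Delta=X-x'$. Averaging over the noise gives

$$\kappa_l(X,x')=\prod_t\mathbb E_{G_l(t)}\Big[\frac1{2\pi}e^{-|s_l(t;\Delta)|^2/2}\Big].$$

Define

$$v_t=\frac{1}{fP^{\beta_l}}\max_{j\in\mathcal A_k}P^{\alpha_{lj}}|\Delta_j(t)|^2 .$$

Integrate first over the coefficient $G_{lj}(t)$ whose index attains this maximum. The density bound shows that the $t$-th factor is at most $1/v_t$. It is also at most $1$, so

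$$\kappa_l(X,x')\le\prod_t\frac2{1+v_t}. \tag{11}$$

*3) Comparison with receiver $k$.* Write $\delta=\delta(k,l)$. Cauchy–Schwarz and the definition of $\delta$ give

$$|s_k(t;\Delta)|^2\le Mf\|G_k(t)\|^2P^\delta v_t .$$

Since $Y_k(t)-s_k(t;x')=Z_k(t)+s_k(t;\Delta)$, it follows that

$$1+|Y_k(t)-s_k(t;x')|^2\le\gamma_tP^\delta(1+v_t),\qquad\gamma_t=1+2|Z_k(t)|^2+2Mf\|G_k(t)\|^2. \tag{12}$$

Now choose

$$\psi(y|x',G_k)=\prod_t\frac{1}{(2\pi\ln\Pi)\big(1+|y(t)-s_k(t;x')|^2\big)\big(1+|y(t)|^2/\Pi\big)} .$$

By the Hardy–Littlewood rearrangement inequality, the integral of each factor is largest when $s_k(t;x')=0$. In that case it equals $\Pi/(2(\Pi-1))\le1$. Thus $\psi$ is admissible in Lemma 1.

Combining (11) and (12), we have for every $x'$

$$\kappa_l(X,x')\le\Gamma\,\psi(Y_k|x',G_k),\qquad\Gamma=\prod_t4\pi(\ln\Pi)\,P^\delta\gamma_t\big(1+|Y_k(t)|^2/\Pi\big).$$

*4) Passing to matrices.* The factor $\Gamma$ does not depend on $x'$. We may therefore set $x'=X'$, multiply by $\tau'$, apply $\mathbb E'$, and use monotonicity:

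$$\mathrm{Tr}\Big[\tau\log\mathbb E'\big[\kappa_l(X,X')\tau'\big]\Big]\le\log\Gamma+\mathrm{Tr}\Big[\tau\log\mathbb E'\big[\psi(Y_k|X',G_k)\tau'\big]\Big].$$

Take expectations. Apply the lower bound of Lemma 1 to receiver $l$, and its upper bound to receiver $k$. This gives $h_k(U)-h_l(U)\le\mathbb E\log\Gamma$. By (10) and $\mathbb E\gamma_t=O(1)$,

$$\mathbb E\log\Gamma\le n\big(\delta\log P+\log\log P+O(1)\big),$$

which proves (7). ∎

**Remark 1.** The argument covers both tree models of [9].

*Real channels.* Each factor in (11) becomes $O\big((1+v_t)^{-1/2}\big)$. In the two choices of $\psi$, take the square root of each factor and renormalize. The normalizing constant in step 3 is still $O(\log P)$ per symbol. Theorem 3 then holds for tree networks with $\frac12\log P$ as its leading term.

*Finite fields.* Over $\mathbb F_q$, with no noise and coefficients uniform on $\mathbb F_q\setminus\{0\}$, the inclusion $\mathcal A_k\subseteq\mathcal A_l$ gives

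$$\kappa_l(X,x')\le\prod_t\Big(\mathbb 1\{Y_k(t)=s_k(t;x')\}+\frac1{q-1}\Big).$$

Each factor sums to at most $3$ over $Y_k(t)$, so we may take $\Gamma=3^n$. Singular matrices are handled as limits of $\log(A+\varepsilon I)$. The sum rate of $r$ receivers on a path is thus at most $\log q+(r-1)\log3$.

## Appendix B: Proof of Lemma 3

The idea is to split each symbol into top power levels, which the receiver can resolve, and bottom levels, which fill its signal space. The boundary between them depends on the codeword. We send it over a side link, at a cost of $O(n\log\log P)$ bits. Power-level partitions are used in [1] and [18], and the estimate in part (b) below is in the spirit of Kaufman's proof of the projection theorem [19].

### A. Power-Level Profiles

Let $J=\lceil\frac12\log P\rceil$, and suppose that $V$ has $w$ rows. At level $\ell\in\{1,\dots,J\}$, partition $\mathbb C^w$ into dyadic cubes of side $2^{-\ell}$. At level $0$, use the whole space as a single cell. These partitions are nested.

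A *profile* is a vector $L\in\{0,\dots,J\}^n$. Let $[V]_L$ list, for each $t$, the level-$L(t)$ cell containing $V(t)$. Put $c(L)=2\sum_t(J-L(t))$.

**Lemma 4.** *(a) Let $\Lambda$ be a finite random variable such that $(V,\Lambda)$ is independent of $(G,Z)$. For every profile $L$ that is a function of $\Lambda$,*

$$F(V)\le H([V]_L\mid\Lambda)+\mathbb E\,c(L)+H(\Lambda)+O\big(n+\mathbb E\|V\|^2\big).$$

*(b) There is a profile $L$, which is a function of $V$, such that*

$$F(V)\ge H([V]_L\mid L)+\mathbb E\,c(L)-O(n\log\log P).$$

*Proof of (a).* We have

$$F(V)\le H(\Lambda,[V]_L)+h(Y\mid G,\Lambda,[V]_L).$$

Let $\hat V(t)$ be a fixed corner of the cell of $V(t)$, with $\hat V(t)=0$ at level $0$. Since $P\le4^J$,

$$\mathbb E\Big[\big|Y(t)-\sqrt PG(t)\hat V(t)\big|^2\,\Big|\,V,\Lambda\Big]\le4^{J-L(t)}\big(1+2w+\|V(t)\|^2\big).$$

Bound the conditional entropy by the cross-entropy with independent Gaussians of mean $\sqrt PG(t)\hat V(t)$ and variance $4^{J-L(t)}$. The result is at most $\mathbb E\,c(L)+O(n+\mathbb E\|V\|^2)$.

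*Proof of (b).* Lemma 1 with a trivial memory gives $F(V)\ge-\mathbb E\log\mathbb E'\kappa(V,V')$, where

$$\kappa(v,v')=\prod_t\frac1{\pi\big(2+P\|v(t)-v'(t)\|^2\big)} .$$

Call two cells of the same level *adjacent* if their integer indices differ by at most one in every real coordinate. In particular, each cell is adjacent to itself.

Let $\ell$ be the largest level at which $v(t)$ and $v'(t)$ lie in adjacent cells. If $\ell<J$, then $\|v(t)-v'(t)\|\ge2^{-\ell-1}$. Since $P>4^{J-1}$, the $t$-th factor of $\kappa$ is at most $6\cdot4^{-(J-\ell)}$. This bound also holds when $\ell=J$.

For a fixed profile $L$, let $\mu_L(v)=\Pr([V']_L=[v]_L)$. Let $\tilde\mu_L(v)$ be the probability that the cells of $V'$ and $v$ under $L$ are adjacent at every $t$. Then

$$\mathbb E'\kappa(v,V')\le6^n\sum_L2^{-c(L)}\tilde\mu_L(v)\le6^n\Big(\max_L2^{-c(L)}\mu_L(v)\Big)\sum_L\frac{\tilde\mu_L(v)}{\mu_L(v)} .$$

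Each list of cells is adjacent to at most $9^{wn}$ lists, so $\mathbb E[\tilde\mu_L(V)/\mu_L(V)]\le9^{wn}$ for each fixed $L$. There are $(J+1)^n$ profiles.

Now let $L$ be a maximizing profile for $v=V$. Taking logarithms and applying Jensen's inequality to the last sum gives

$$F(V)\ge\mathbb E\,c(L)-\mathbb E\log\mu_L(V)-n\log\big(6\cdot9^w(J+1)\big).$$

For each fixed profile, $\mu_L$ defines a probability distribution on lists of cells. Gibbs' inequality therefore gives $-\mathbb E\log\mu_L(V)\ge H([V]_L\mid L)$. ∎

### B. Subadditivity

In this subsection, $\eta$ denotes any term of the order allowed in Lemma 3.

Let $L_r$ be the profile given by Lemma 4(b) for the array $(E_r,N)$. Put $\Lambda=(L_0,\dots,L_{2m-1})$, so that $H(\Lambda)\le2mn\log(J+1)\le\eta$. For a profile $L$ that is a function of $\Lambda$, define

$$\Phi(L)=H([N]_L\mid\Lambda)+\mathbb E\,c(L)-F(N).$$

Lemma 4(a) gives $\Phi(L)\ge-\eta$.

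Let $\wedge$ and $\vee$ denote the entrywise minimum and maximum. Given $\Lambda$, each of $[N]_L$ and $[N]_{L'}$ determines $[N]_{L\wedge L'}$, and together they determine $[N]_{L\vee L'}$. Also, $c(L\wedge L')+c(L\vee L')=c(L)+c(L')$. Submodularity of entropy then yields

$$\Phi(L\wedge L')\le\Phi(L)+\Phi(L')-\Phi(L\vee L')\le\Phi(L)+\Phi(L')+\eta .$$

By induction, the profile $L_*=L_0\wedge\dots\wedge L_{2m-1}$ satisfies

$$\Phi(L_*)\le\sum_r\Phi(L_r)+\eta. \tag{13}$$

Since $E_r$ and $N$ are independent, $I(E_r;N|\Lambda)\le H(\Lambda)$. Conditioning further on $\Lambda$ in Lemma 4(b), we obtain

$$F(E_r,N)-F(N)\ge H([E_r]_{L_r}\mid\Lambda)+\Phi(L_r)-\eta. \tag{14}$$

Given $\Lambda$, the list $[E_r]_{L_r}$ determines $[E_r]_{L_*}$. Whenever $L_*(t)\ge1$, these $2m$ lists confine each real coordinate of $T(t)$ and $T'(t)$ to an interval of length $m2^{-L_*(t)}$. Such an interval meets at most $m+1$ cells. When $L_*(t)=0$, there is nothing to specify. Hence

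$$H([T,T']_{L_*}\mid\Lambda)\le\sum_rH([E_r]_{L_r}\mid\Lambda)+4n\log(m+1). \tag{15}$$

Finally, Lemma 4(a) applied to $(T,T',N)$ with the profile $L_*$ gives

$$F(T,T',N)-F(N)\le H([T,T']_{L_*}\mid\Lambda)+\Phi(L_*)+\eta .$$

Substituting (13) and (15), and then applying (14), proves Lemma 3. ∎
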